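\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\lact}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Up}{U^{>}}
\newcommand{\Um}{U^{<}}
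\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Differential Calculus on Arbitrary Quantum Flag Manifolds]
{Differential Calculus on Arbitrary Quantum Flag Manifolds: Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant first order differential calculi are studied over the quantum flag
manifolds $\mathcal O_q(G/L)$, for every simple group $G$, every standard Levi
subgroup $L$, and every $q$ which is not a root of unity. Let $p$ be the
dimension of the centre of $L$. There are exactly $2p$ irreducible finite
dimensional calculi. The calculi whose tangent space has the classical
character are parametrized by $\cY\times\cY$, where $\cY$ is an explicit
projective toric variety of dimension $p-1$. Thus such a calculus always
exists, and it is unique precisely for the generalized Grassmannians. A
conjecture of Matassa follows. In types $G_2$, $F_4$ and $E_8$ none of these
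calculi has a prolongation with the classical space of two-forms.
\end{abstract}

\maketitle

A quantum homogeneous space usually carries many covariant first order
differential calculi (FODC) in the sense of Woronowicz \cite{Wor}. One would
like to know which of them are analogues of the cotangent bundle. For the
quantum Grassmann manifolds and transcendental real $q$, I.~Heckenberger and
S.~Kolb listed all covariant FODC of at most the classical dimension
\cite[Theorem 5.4]{HK01}. Exactly one member of the list has the classical
tangent representation of the Levi factor. We call a calculus with this
property a calculus \emph{of classical type}.

In \cite{HK04} the same authors treated all irreducible, that is cominuscule,
flag manifolds and all $q$ which are not roots of unity. They showed that
every finite dimensional quantum tangent space lies in a quotient $\Ubar$ of
$U_q(\fg)$, and that there are two irreducible calculi. The sum of these
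extends to a de Rham complex of classical size \cite{HK06}.

Beyond the irreducible case several constructions are available.
R.~\'O~Buachalla and P.~Somberg \cite{OS} obtained calculi on the full flag
manifolds of type $A$ from Lusztig's root vectors, see also \cite{COR}.
A.~Carotenuto, C.~Hohlweg and P.~Papi \cite{CHP} determined all reduced words
for which these vectors span a tangent space. There are no such words in types
$G_2$, $F_4$, $E_8$. M.~Matassa \cite{Mat} proved, outside the types $F_4$,
$E_7$, $E_8$, that the nilradical of a maximal parabolic subalgebra has a
unique equivariant quantization as a coideal in the positive part of
$U_q(\fg)$. He derived calculi from this and conjectured that the restriction
on the type is unnecessary. These papers do not address the classification of
all calculi of classical type.

Here this classification is obtained for all quantum flag manifolds, by an
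argument independent of the type. Let $D$ be the set of nodes of the Dynkin
diagram outside the Levi factor. Theorem \ref{main} states that all finite
dimensional tangent spaces lie in $\Ubar$, that there are $2|D|$ irreducible
calculi, and that the calculi of classical type correspond to the points of
$\cY\times\cY$. Here $\cY$ is a compactification of a torus of dimension
$|D|-1$ which can be read off from the diagram. So the uniqueness found in
\cite{HK01} extends to all maximal parabolic subgroups and to no others. The
main idea is that a tangent vector whose weight is the highest root of a
subdiagram must be the image of a root vector of the quantum adjoint
representation. It is then determined by a functional on the zero weight space.

Section \ref{flag} fixes notation and recalls quantum tangent spaces. Section
\ref{coalg} deals with $\Ubar$ and its coideals, and Section \ref{graded} with
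graded representations. The division of the problem into these two parts is
taken from \cite{HK01}. The classification and Matassa's conjecture are proved
in Section \ref{class}. In Section \ref{two} the classification is applied to
forms of degree two. For maximal parabolic subgroups, one-forms and two-forms
of classical type exist together exactly on the irreducible flag manifolds and
on the projective spaces of the symplectic groups. They exist on no flag
manifold of type $G_2$, $F_4$ or $E_8$.

Conventions on quantum groups follow \cite{Jan}. Throughout, $q\in\C^\times$
is not a root of unity. A logarithm of $q$ is fixed in order to define rational
powers.

\section{Quantum flag manifolds and tangent spaces}\label{flag}

Let $\fg$ be a complex simple Lie algebra with simple roots $\alpha_i$,
$i\in I$, positive roots $\Phi^+$, highest root $\theta$, root lattice $Q$ and
weight lattice $P$. Let $2\rho$ be the sum of the positive roots. Fix
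$S\subsetneq I$ and put $D=I\setminus S$. For $\mu=\sum\mu_i\alpha_i$ set
\[
 \hgt\mu=\sum_{i\in I}\mu_i,\qquad \deg\mu=\sum_{i\in D}\mu_i,\qquad
 \supp\mu=\{i\,|\,\mu_i\ne0\}.
\]
Write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. Let $\fl$ be the Levi
factor belonging to $S$. The nilradical $\fn$ has the roots
$\Phi_D^+=\{\beta\in\Phi^+\,|\,\deg\beta>0\}$.

The Hopf algebra $U=U_q(\fg)$ has antipode $\kappa$ and coproduct
\[
 \Delta E_i=E_i\ot1+K_i\ot E_i,\quad
 \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,\quad \Delta K_i=K_i\ot K_i .
\]
Let $\Up$, $\Um$, $U^0$ be generated by the $E_i$, the $F_i$ and the
$K_i^{\pm1}$, respectively. Put $\ad(u)x=u_{(1)}x\kappa(u_{(2)})$ and
$q_i=q^{(\alpha_i,\alpha_i)/2}$.

We use the following standard facts \cite[Chapters 5--8]{Jan}. Finite
dimensional modules of type one are semisimple. The simple module $V(\mu)$ has
the classical character, and the annihilator in $\Um$ of its highest weight
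vector is $\sum_i\Um F_i^{\langle\mu,\alpha_i^\vee\rangle+1}$. There is a
braiding $R$ such that for vectors $v,w$ of weights $\mu,\nu$
\begin{equation}\label{R}
 R(v\ot w)\in q^{-(\mu,\nu)}w\ot v+\sum_{\gamma>0}\Um_{-\gamma}w\ot\Up_\gamma v .
\end{equation}

Let $K\subset U$ be the Hopf subalgebra generated by $U^0$ and $E_j,F_j$,
$j\in S$. Let $\A=\mathcal O_q(G)$ be the span of the matrix coefficients
$c_{g,w}(u)=g(uw)$ of the finite dimensional modules of type one. It is a
$U$-module algebra by $(u\lact a)(u')=a(u'u)$. The quantum flag manifold is
the right coideal subalgebra
\[
 \B=\{b\in\A\,|\,b(ku)=\vep(k)b(u)\text{ for all }k\in K,\ u\in U\}.
\]
Write $K^+$ and $\B^+$ for the kernels of the counit, and $b^+=b-\vep(b)$.
Put $\Ubar=U/K^+U$ and denote the class of $u$ by $\ov u$. Evaluation is a
map $\Ubar\to\B^\circ$ of right $U$-module coalgebras. The algebra $\B$ is
$Q$-graded by the action $\lact$ of $U^0$. A functional is said to have weight
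$\mu$ if it is supported in weight $-\mu$. This agrees with the grading of
$\Ubar$ inherited from $U$.

A covariant FODC is a $\B$-bimodule $\Gamma$ with a derivation
$\dif:\B\to\Gamma$ such that $\Gamma=\Lin\{\dif a\,b\}$ and such that the
coaction of $\A$ extends to $\Gamma$ compatibly with these structures. Its
dimension is $\dim\Gamma/\Gamma\B^+$. Calculi are considered up to
isomorphism. Let $T^\vep\subset\B^*$ be the annihilator of
\begin{equation}\label{L}
 \mathcal L=\Big\{\sum a_i^+\vep(b_i)\,\Big|\,\sum\dif a_i\,b_i=0\Big\}.
\end{equation}
The quantum tangent space of $\Gamma$ is $T=\{t\in T^\vep\,|\,t(1)=0\}$.

\begin{theorem}[{\cite[Section 1]{HK01}, \cite{HK03}, based on \cite{Her}}]
\label{corresp}
The map $\Gamma\mapsto T^\vep$ is a bijection from the $n$-dimensional
covariant FODC over $\B$ to the $(n+1)$-dimensional subspaces of $\B^\circ$
with
\[
 \vep\in T^\vep,\qquad\Delta T^\vep\subset\B^\circ\ot T^\vep,\qquad
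 T^\vep K\subset T^\vep .
\]
The functionals $\chi_t(\dif a\,b)=t(a^+)\vep(b)$ identify $T$ with the dual
of $\Gamma/\Gamma\B^+$.
\end{theorem}

Quotient calculi correspond to smaller tangent spaces. Hence irreducible
calculi correspond to minimal nonzero tangent spaces. We say that $\Gamma$ is
of \emph{classical type} if $T$ has the character of $\fg/\fl$. This means
that the weights of $T$ are the elements of $\pm\Phi_D^+$, each with
multiplicity one.

Next we recall generators of $\B$. Let $\lambda$ be the sum of the fundamental
weights indexed by $D$. Choose a basis $v_k$ of $V=V(\lambda)$ with weights
$\nu_k$, where $\nu_0=\lambda$, and let $v^k$ be the dual basis. Put
\[
 u_{kl}=c_{v^k,v_l},\qquad x_k=u_{0k},\qquad y_k=\kappa(u_{k0}).
\]
Thus $y_k$ is the matrix coefficient $c_{v_0,v^k}$ of $V^*$. The products
$x_ky_l$ generate $\B$, see \cite{Sto} and \cite[Proposition 3.2]{HK04}, where
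left and right are interchanged. The antipode axiom and
$\kappa^2(u)=K_{2\rho}^{-1}uK_{2\rho}$ give
\begin{equation}\label{unit}
 \sum_kx_ky_k=1,\qquad\sum_kq^{-(2\rho,\lambda-\nu_k)}y_kx_k=1 .
\end{equation}
The second identity arises by applying $\kappa$ to
$\sum_k\kappa(u_{0k})u_{k0}=1$.

An element $a\in\A$ has biweight $(\eta,\mu)$ if
$a(K_\alpha uK_\beta)=q^{(\eta,\alpha)+(\mu,\beta)}a(u)$ for all
$\alpha,\beta\in Q$. The biweights of $x_k$ and $y_k$ are $(\lambda,\nu_k)$
and $(-\lambda,-\nu_k)$.

\begin{lemma}\label{comm}
Let $a$ have biweight $(\eta,\mu)$ and put
$\tau=q^{(\lambda,\eta)-(\nu_k,\mu)}$. Then
\[
 ax_k-\tau x_ka\in\sum_{\nu_l<\nu_k}x_l\,(\Up\lact a),\qquad
 ay_k-\tau y_ka\in\sum_{\nu_l<\nu_k}(\Um\lact a)\,y_l .
\]
\end{lemma}

\begin{proof}
Write $a=c_{g,w}$ with $g$ and $w$ homogeneous. As $v^0$ vanishes on all
$F_iV$, formula \eqref{R} gives
$(v^0\ot g)\circ R=q^{-(\lambda,\eta)}g\ot v^0$. As $v_0$ vanishes on all
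$E_iV^*$, it also gives $(g\ot v_0)\circ R=q^{(\lambda,\eta)}v_0\ot g$.
Therefore
\[
 q^{-(\lambda,\eta)}ax_k=c_{v^0\ot g,\,R(w\ot v_k)},\qquad
 q^{(\lambda,\eta)}y_ka=c_{g\ot v_0,\,R(v^k\ot w)} .
\]
Now expand the right hand sides by \eqref{R}.
\end{proof}

Give $x_k$ and $y_k$ the \emph{depth} $d_k=\hgt(\lambda-\nu_k)$. The depth of
a word in these letters is the sum of the depths of its letters. By Lemma
\ref{comm}, $y_lx_k$ is a nonzero multiple of $x_ky_l$ plus products
$x_{k'}y_{l'}$ of larger depth. This triangular system can be inverted.
Consequently:
\begin{equation}\label{reorder}
 \parbox{.84\linewidth}{Adjacent letters $x$ and $y$ can be interchanged, in
 either direction, at the cost of passing to a linear combination of words of
 at least the same depth.}
\end{equation}
Let $\B_m$ be the span of the words
$x_{\mathbf k}y_{\mathbf l}=x_{k_1}\cdots x_{k_m}y_{l_1}\cdots y_{l_m}$. Then
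$\B_m\subset\B_{m+1}$ by \eqref{unit}, and $\B=\bigcup_m\B_m$ by
\eqref{reorder}.

\section{The coalgebra $\Ubar$ and its coideals}\label{coalg}

\begin{proposition}\label{dual}
Let $H^>\subset\Up$ and $H^<\subset\Um$ be graded complements of
$\sum_{j\in S}E_j\Up$ and $\sum_{j\in S}F_j\Um$.
\begin{enumerate}
\item The map $H^<\ot H^>\to\Ubar$, $b\ot a\mapsto\ov{ba}$, is bijective, and
$\Ubar\to\B^\circ$ is injective.
\item A functional on $\B$ which vanishes on a power of $\B^+$ lies in $\Ubar$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes $\ov{ba}$ with $b\in\Um$, $a\in\Up$ span $\Ubar$. For $j\in S$
one has $\ov{F_jba}=0$ and $\ov{bE_ja}=\ov{[b,E_j]a}$. Induction on the number
of letters $E_i,F_i$ shows that the map in (1) is onto. Note for later use
that this rewriting never increases the number of occurrences of any letter
$E_i$ or $F_i$.

Consider $\xi=(v^0)^{\ot m}\in(V^{\ot m})^*$ and
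$\eta=v_0^{\ot m}\in((V^*)^{\ot m})^*$ with the natural right actions of $U$.
One has $\xi F_i=0=\eta E_i$ for all $i$. The annihilator of $\xi$ in $\Up$ is
the right ideal generated by $E_j$, $j\in S$, and $E_i^{m+1}$, $i\in D$. The
analogous statement holds for $\eta$ and $\Um$. For $f\in\B^*$ define the
multilinear form
\[
 \pi_m(f):v_{k_1}\ot\dots\ot v_{k_m}\ot v^{l_1}\ot\dots\ot v^{l_m}\longmapsto
 f(x_{\mathbf k}y_{\mathbf l}).
\]
The map $v\mapsto c_{\xi,v}$ vanishes on $(\xi U)^\perp$, and likewise for
$\eta$. Hence $\pi_m(f)$ lies in $L_m=\xi U\ot\eta U=\xi\Up\ot\eta\Um$.
Moreover $\pi_m(\ov u)=(\xi\ot\eta)u$.

Let $L_{m,N}\subset L_m$ consist of the forms supported on words of depth at
most $N$. Let $H_N\subset H^<\ot H^>$ be the part of total length at most $N$
in the generators. For $m\ge N$ the map $b\ot a\mapsto\xi a\ot\eta b$ is a
bijection $H_N\to L_{m,N}$. For homogeneous $a,b$ the form of the coproduct
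gives
\[
 \pi_m(\ov{ba})=(\xi\ot\eta b)a=\xi a\ot\eta b+\text{terms of smaller depth}.
\]
So the composite $H_N\to\Ubar\to\B^*\to L_m$ has its image in $L_{m,N}$ for
all $m$, and is a bijection onto $L_{m,N}$ for $m\ge N$. This proves (1).

Let $\mathcal E_N\subset\B^*$ be the annihilator of all words
$x_{\mathbf k}y_{\mathbf l}$ of depth greater than $N$. We have just embedded
$H_N$ into $\mathcal E_N$. Since the $\B_m$ increase and exhaust $\B$, any
finite dimensional subspace of $\mathcal E_N$ is mapped injectively to
$L_{m,N}$ for large $m$. Thus $\dim\mathcal E_N\le\dim H_N$, and
$\mathcal E_N\subset\Ubar$.

Finally let $f$ vanish on $(\B^+)^n$ and put $N=2n\max_kd_k$. By
\eqref{reorder} a word $x_{\mathbf k}y_{\mathbf l}$ of depth greater than $N$
is a combination of products of generators $x_ky_l$ of total depth greater
than $N$. In each product at least $n$ factors have positive depth, and these
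lie in $\B^+$. Hence $f\in\mathcal E_N$.
\end{proof}

Let $\Ubar_+$ and $\Ubar_-$ be the images of $\Up$ and $\Um$. They are
subcoalgebras. By Proposition \ref{dual},
$\Ubar_+\cong\Up/\sum_{j\in S}E_j\Up$. By the PBW theorem this space has the
character of the symmetric algebra of $\fn$. The formulas
\[
 \sigma(E_i)=F_iK_i,\qquad\sigma(F_i)=K_i^{-1}E_i,\qquad\sigma(K_i)=K_i
\]
define a Hopf algebra isomorphism $\sigma:U_{q^{-1}}(\fg)\to U_q(\fg)$. It
respects $K$, reverses weights and interchanges $\Ubar_+$ and $\Ubar_-$.
Statements on $\Ubar_-$ will be deduced from those on $\Ubar_+$ by means of
$\sigma$.

To describe the coideals in $\Ubar_+$ we use the well known realization of
$\Up$ as a dual Verma module, cf.~\cite{Jos}. Recall from
\cite[6.12--6.17, 8.30]{Jan} the maps $r_i,r_i':\Up\to\Up$ with
$r_i(E_k)=r_i'(E_k)=\delta_{ik}$. For $x\in\Up_\mu$, $x'\in\Up_{\mu'}$ they
satisfy
\begin{gather}
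 r_i(xx')=xr_i(x')+q^{(\alpha_i,\mu')}r_i(x)x',\quad
 r_i'(xx')=r_i'(x)x'+q^{(\alpha_i,\mu)}xr_i'(x'),\label{der}\\
 xF_i-F_ix=(q_i-q_i^{-1})^{-1}\big(r_i(x)K_i-K_i^{-1}r_i'(x)\big).\label{xF}
\end{gather}
There is a nondegenerate graded pairing of $\Um$ with $\Up$, extended by
$\langle y,xK_\mu\rangle=\langle y,x\rangle$, such that
$\langle yy',x\rangle=\langle y,x_{(1)}\rangle\langle y',x_{(2)}\rangle$ and
\begin{equation}\label{pair}
 \langle F_iy,x\rangle=\langle F_i,E_i\rangle\langle y,r_i'(x)\rangle,\qquad
 \langle yF_i,x\rangle=\langle F_i,E_i\rangle\langle y,r_i(x)\rangle .
\end{equation}
In particular the operators $x\mapsto\langle y,x_{(1)}\rangle x_{(2)}$ form
the algebra generated by the $r_i'$. Hence a graded subspace of $\Up$ is a
left coideal of $U$ if and only if it is stable under all $r_i'$.

\begin{lemma}\label{verma}
The formulas
\[
 K_i\bullet x=\ad(K_i)x,\quad E_i\bullet x=\ad(E_i)x,\quad
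 F_i\bullet x=(q_i-q_i^{-1})^{-1}K_i^{-1}r_i'(x)K_i
\]
make $\Up$ a $U$-module algebra. The pairing $(y,x)\mapsto\vep(y\bullet x)$ of
$\Um$ with $\Up$ is nondegenerate, and the orthogonal complement of $F_j\Um$
is $\ker r_j$.
\end{lemma}

\begin{proof}
For $x\in\Up_\mu$ one has $E_k\bullet x=E_kx-q^{(\alpha_k,\mu)}xE_k$, so
\eqref{der} gives
\[
 r_i'(E_k\bullet x)=q^{(\alpha_i,\alpha_k)}E_k\bullet r_i'(x)
 +\delta_{ik}(1-q^{2(\alpha_i,\mu)})x .
\]
This is the defining relation for $[E_k,F_i]$. Further,
$F_{i_n}\bullet(\cdots(F_{i_1}\bullet x))$ equals
$r'_{i_n}\cdots r'_{i_1}(x)$ times a nonzero scalar which depends only on
$\mu$ and $\alpha_{i_1}+\dots+\alpha_{i_n}$. The Serre relations are invariant
under reversal of words. So \eqref{pair} yields the Serre relations for the
operators $F_i\bullet$, as well as the last two claims. The remaining
relations are clear, and the module algebra property follows from \eqref{der}.
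\end{proof}

Thus every nonzero graded $\Um$-submodule of $\Up$ contains $1$. Define the
subalgebra
\[
 Z=\bigcap_{j\in S}\ker r_j\subset\Up
\]
(cf.~\cite[38.1]{Lus}), and let $Z_n$ be its part of degree $n$. Call a
subspace of $Z$ \emph{admissible} if it is stable under $K\bullet$ and
$\Um\bullet$.

\begin{proposition}\label{Z}
\begin{enumerate}
\item $Z$ is a $U$-submodule of $\Up$ on which $k\bullet=\ad(k)$ for $k\in K$.
It contains every $\ad(K)$-stable subspace of $\Up$.
\item The map $Z\to\Ubar_+$ is bijective. The algebra $Z$ is generated by
$Z_1=\sum_{i\in D}\ad(K)E_i$.
\item For a subspace $C\subset Z$ the following are equivalent: $C$ is
admissible; $C$ is an $\ad(K)$-stable left coideal of $U$; $\ov C$ is a
$K$-stable left coideal of $\Ubar$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As the orthogonal complement of the right ideal $\sum_{j\in S}F_j\Um$, the
space $Z$ is $\Um$-stable. If $r_j(x)=0$ then $r_j(E_k\bullet x)=0$ by
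\eqref{der}. The other claims follow from \eqref{xF}, which reads
\[
 \ad(F_j)x=F_j\bullet x-(q_j-q_j^{-1})^{-1}r_j(x)K_j^2 .
\]

(2) For $k\in K$ one has $\ov{\ad(k)x}=\ov x\kappa(k)$. So the kernel
$Z\cap\sum_{j\in S}E_j\Up$ of our map is $K$-stable. By \eqref{der} it is also
stable under $r_i'$, $i\in D$. It is therefore a graded $\Um$-submodule not
containing $1$, hence zero. By Lemma \ref{verma} the weight spaces of $Z$ and
$\Ubar_+$ have equal dimensions, so the map is bijective. Let $Z'\subset Z$ be
the subalgebra generated by the spaces $\ad(K)E_i$, $i\in D$. It is
$\ad(K)$-stable. So $\ov{Z'}$ contains $\ov1$ and is stable under right
multiplication by all $E_k$. Thus $\ov{Z'}=\Ubar_+$ and $Z'=Z$.

(3) The first two conditions are equivalent by (1) and the remark before Lemma
\ref{verma}. They imply the third.

For the converse let $\psi\in\Ubar^*$ act on $\Ubar$ by
$\psi\cdot t=\psi(t_{(1)})t_{(2)}$. This action preserves left coideals. It is
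compatible with the action $\psi\cdot a=\psi(\ov{a_{(1)}})a_{(2)}$ on $Z$. Let
$\cD$ be the space of those $\psi$ which are supported in degree one and
vanish on $\sum_k\ov{F_kU}$. In the right Verma module
$U/\sum_k(F_kU+(K_k-1)U)\cong\Up$ the vectors $E_j$ are killed by all $F_k$.
Hence
\[
 \Ubar\Big/\sum_k\ov{F_kU}\cong\Up\Big/\sum_{j\in S}E_j\Up .
\]
So for $i\in D$ there is $\psi_i\in\cD$ supported in weight $\alpha_i$ with
$\psi_i(\ov{E_i})=1$. For $a\in Z$ of weight $\mu$, the term of $\Delta a$
with first factor of weight $\alpha_i$ is $E_iK_{\mu-\alpha_i}\ot r_i'(a)$.
Thus
\begin{equation}\label{psi}
 \psi_i\cdot a=(q_i-q_i^{-1})F_i\bullet a\qquad(i\in D),
\end{equation}
and the third condition implies the first.
\end{proof}

Put $Z^-=\sigma(Z)$, where $Z$ is formed for $q^{-1}$. Up to factors $K_\mu$
its homogeneous elements span a complement $H^<$. So by Proposition \ref{dual}
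multiplication gives a bijection
\begin{equation}\label{ZZ}
 Z^-\ot Z\longrightarrow\Ubar .
\end{equation}
Let $\F_{r,s}\subset\Ubar$ be spanned by the classes of all words in the
generators with at most $r$ letters $E_i$, $i\in D$, and at most $s$ letters
$F_i$, $i\in D$. The rewriting in the proof of Proposition \ref{dual} shows
that
\begin{equation}\label{Frs}
 \F_{r,s}=\ov{Z^-_{\le s}Z_{\le r}},\qquad\text{where }Z_n^-=\sigma(Z_n).
\end{equation}
These spaces are finite dimensional and $K$-stable. For homogeneous $t\neq0$
the smallest pair $(r,s)$ with $t\in\F_{r,s}$ will be called the \emph{order}
of $t$. By \eqref{ZZ} and \eqref{Frs} it exists, and $r-s$ is the degree of
$t$. The next lemma refines Step 3 in the proof of \cite[Theorem 5.4]{HK01}.

\begin{lemma}\label{order}
If a left coideal of $\Ubar$ contains a homogeneous element of order $(r,s)$,
then it contains homogeneous elements of all orders $(r',s')$ with
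$0\le r'\le r$, $0\le s'\le s$.
\end{lemma}

\begin{proof}
In view of $\sigma$ it suffices to pass from $(r,s)$ to $(r-1,s)$ for $r\ge1$.

First we show that the joint kernel of $\cD$ in $Z_r$ is zero. The space $\cD$
is stable under $\psi\mapsto\psi(\,\cdot\,k)$ for $k\in K$, and
\[
 \psi\cdot(tk)=\big(\psi(\,\cdot\,k_{(1)})\cdot t\big)k_{(2)} .
\]
So the joint kernel is $K$-stable. By \eqref{psi} it is killed by $F_i\bullet$
for $i\in D$. It is therefore a graded $\Um$-submodule not containing $1$,
hence zero.

Now let $t$ have order $(r,s)$. Write $t=\sum_n\ov{b_na_n}$, where the $b_n$
are linearly independent homogeneous elements of $H^<$ and the $a_n\in Z$ are
nonzero and homogeneous. Then $r=\max_n\deg a_n$. Choose $n$ with
$\deg a_n=r$ and a homogeneous $\psi\in\cD$ with $\psi\cdot a_n\ne0$. Since
$\Delta b\in1\ot b+\sum_kF_kU\ot U$ for $b\in\Um$, one obtains
$\psi\cdot t=\sum_n\ov{b_n(\psi\cdot a_n)}$. This element has order $(r-1,s)$.
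\end{proof}

\section{Graded representations of $\B$}\label{graded}

Finite dimensional graded representations of $\B$ are analysed in
\cite[Section 4]{HK04} by computations with $R$-matrices. We claim no novelty
for the following statement, but include a proof for arbitrary $S$. The use of
normal matrix coefficients is familiar from the work of Soibelman and Joseph
on $\mathcal O_q(G)$, see \cite{Jos}.

\begin{proposition}\label{nilp}
The ideal $\B^+$ acts nilpotently on every finite dimensional $Q$-graded left
$\B$-module.
\end{proposition}

\begin{proof}
It suffices to show $\B^+M=0$ if $M$ is finite dimensional and simple as a
graded module.

Let $\tilde\B\subset\A$ be generated by all $x_k,y_k$. It is $U$-stable and
graded by the biweights $(n\lambda,\mu)$. By \eqref{reorder} its part with
$n=0$ is $\B$. Divide $\tilde\B\ot_\B M$ by the largest graded submodule whose
part with $n=0$ vanishes. The quotient $N=\bigoplus_nN_n$ is simple as a
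$(\mathbb Z\times P)$-graded $\tilde\B$-module, and $N_0=M$. All identities
below are identities of operators on $N$.

\textbf{Step 1: The deepest generators.}
By \eqref{unit} some $x_k$ and some $y_l$ are nonzero on $N$. Let $x_k$ be any
nonzero one of maximal depth among the $x$'s, and choose $y_l$ in the same way
among the $y$'s. By Lemma \ref{comm} both commute with all homogeneous
elements of $\tilde\B$ up to nonzero scalars. Their kernels and images are
thus graded submodules, so both are bijective. The operator $x_ky_l$ is
bijective on $M$ and has weight $\nu_k-\nu_l$. As $\dim M<\infty$, this forces
$\nu_k=\nu_l$. Call this weight $\nu$; it is independent of the choice of $k$
and $l$. Put $d=\hgt(\lambda-\nu)$.

Lemma \ref{comm} with $a=x_k$ gives
$x_k^2=q^{(\lambda,\lambda)-(\nu,\nu)}x_k^2$, whence
$(\nu,\nu)=(\lambda,\lambda)$. Using the lemma again one obtains
\begin{equation}\label{z}
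 z:=\sum_{d_j=d}x_jy_j=\sum_{d_j=d}y_jx_j,\qquad
 bz=q^{-2(\nu,\mu)}zb
\end{equation}
for $b\in\B$ of weight $\mu$.

\textbf{Step 2: Two eigenvalues of $z$.}
Let $h_-$ and $h_+$ be the least and the greatest height of a weight of $M$,
and let $M_\pm$ be the part of $M$ of height $h_\pm$. All heights in
$N_1=x_kM$ are at most $h_++\hgt\nu$. All heights in $N_{-m}=y_l^mM$ are at
least $h_--m\hgt\nu$. Therefore $x_jM_+=0$ and $y_jM_-=0$ if $d_j<d$. Now
\eqref{unit} shows that
\[
 z=1\text{ on }M_-,\qquad z=q^{(2\rho,\lambda-\nu)}\text{ on }M_+ .
\]

\textbf{Step 3: Comparison.}
Let $0\ne v\in M_-$ be homogeneous. Since $M=\B v$, there is a word
$b=x_{k_1}\cdots x_{k_m}y_{l_1}\cdots y_{l_m}$ with $0\neq bv\in M_+$. All
$d_{l_j}$ are at most $d$. The bound on the heights in $N_{-m}$ forces them to
equal $d$, so that $\nu_{l_j}=\nu$. Thus $b$ has weight
$\mu=\sum_j(\nu_{k_j}-\nu)$. No weight of $V$ is longer than $\nu$, so
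$(\nu,\mu)\le0$. By \eqref{z} and Step 2,
\[
 bv=bzv=q^{(2\rho,\lambda-\nu)-2(\nu,\mu)}bv .
\]
Hence $(\rho,\lambda-\nu)=(\nu,\mu)\le0$, which implies $\nu=\lambda$. So
$x_j=y_j=0$ for $j\ne0$, and $x_0y_0=1$. This means that every generator of
$\B$ acts by its counit.
\end{proof}

\begin{cor}\label{locfin}
$\{f\in\B^\circ\,|\,\dim fK<\infty\}=\Ubar$.
\end{cor}

\begin{proof}
Let $f$ belong to the left hand side. As $\dim fU^0<\infty$, it is a finite
sum of homogeneous elements of $fU^0\subset\B^\circ$. So assume that $f$ is
homogeneous. Then $\{b\,|\,f(\B b)=0\}$ is a graded left ideal of finite
codimension. By Proposition \ref{nilp} it contains a power of $\B^+$, and
$f\in\Ubar$ by Proposition \ref{dual}. Conversely, $\Ubar$ is the union of the
finite dimensional $K$-modules $\F_{r,s}$.
\end{proof}

\section{Classification}\label{class}

\begin{lemma}\label{coind}
Let $M$ be a finite dimensional $U$-module of type one, and let $\phi\in M^*$
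vanish on $K^+M$. There is a map $\hat\phi:M\to Z$ which commutes with $K$ and
$\Um$ and satisfies $\vep\circ\hat\phi=\phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{verma} the equations $\vep(y\bullet\hat\phi(m))=\phi(ym)$,
$y\in\Um$, define a weight preserving $\Um$-linear map $M\to\Up$. Its image
lies in $Z$ because $\phi(F_jM)=0$ for $j\in S$. For such $j$ one has
$\vep(E_j\bullet\Up)=0$, $\phi(E_jM)=0$ and $[y,E_j]\in\Um U^0$. Hence
\[
 \vep(yE_j\bullet\hat\phi(m))=\vep([y,E_j]\bullet\hat\phi(m))
 =\phi([y,E_j]m)=\phi(yE_jm),
\]
that is, $E_j\bullet\hat\phi(m)=\hat\phi(E_jm)$.
\end{proof}

We apply this to the quantum adjoint representation $\fg_q=V(\theta)$. For
each root $\beta$ choose a nonzero vector $e_\beta$ of weight $\beta$. The
vectors $h_i=F_ie_{\alpha_i}$, $i\in I$, span the zero weight space and
therefore form a basis of it. By the representation theory of
$U_q(\mathfrak{sl}_2)$ one has $E_ie_{-\alpha_i}\in\C h_i$. If $\beta$ and
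$\beta-\alpha_k$ are positive roots, the $\alpha_k$-string through $\beta$ has
one-dimensional weight spaces and is a simple
$U_{q_k}(\mathfrak{sl}_2)$-module. Hence
\begin{equation}\label{string}
 F_ke_\beta\ne0,\qquad E_ke_{\beta-\alpha_k}\ne0 .
\end{equation}
Recall that positive roots $\gamma\le\beta$ can be joined by an increasing
chain of roots whose successive differences are simple. Together with
\eqref{string} this yields
\begin{equation}\label{down}
 e_\gamma\in\Um e_\beta\quad(0<\gamma\le\beta),\qquad
 \Um_{-\beta}e_\beta=\Lin\{h_i\,|\,i\in\supp\beta\}.
\end{equation}

For $c\in\C^D$ define $\phi_c\in\fg_q^*$ by
\[
 \phi_c(h_i)=c_i\quad(i\in D),\qquad\phi_c(h_j)=0\quad(j\in S),\qquad
 \phi_c(e_\beta)=0 .
\]
It vanishes on $K^+\fg_q$. For $\beta\in\Phi^+$ put
\[
 X_\beta(c)=\hat\phi_c(e_\beta)\in Z,\qquad A(\beta)=D\cap\supp\beta .
\]
For $A\subset D$ regard $\C^A$ as a subspace of $\C^D$, with coordinate
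projection $\pr_A$. The map $X_\beta$ is linear in $c$, and by \eqref{down}
\begin{equation}\label{ker}
 X_\beta(c)=0\iff\pr_{A(\beta)}c=0 .
\end{equation}
Let $\cG=\{A(\beta)\,|\,\beta\in\Phi_D^+\}$. Its members are the nonempty
intersections of $D$ with connected subdiagrams of the Dynkin diagram. Define
\begin{equation}\label{Y}
 \cY=\Big\{(\ell_A)\in\prod_{A\in\cG}\mathbb P(\C^A)\,\Big|\,
 \pr_{A'}\ell_A\subset\ell_{A'}\text{ whenever }A'\subset A\Big\},
\end{equation}
where points of a projective space are viewed as lines.

\begin{lemma}\label{toric}
The torus $(\C^\times)^D/\C^\times$, embedded by $c\mapsto(\C\pr_Ac)_A$, is
dense in $\cY$. Hence $\cY$ is an irreducible projective variety of dimension
$|D|-1$.
\end{lemma}

\begin{proof}
The family $\cG$ contains $D$, all singletons, and the union of any two
members which meet. So each subset of $D$ is the disjoint union of the maximal
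members of $\cG$ contained in it. Let $\ell\in\cY$ and let $c_A$ span
$\ell_A$. Define recursively
\[
 c_A(\tau)=c_A+\tau\sum_{A'}c_{A'}(\tau),
\]
where $A'$ runs over the maximal members of $\cG$ inside the zero set of $c_A$
in $A$. For $\tau\ne0$ all coordinates of $c_A(\tau)\in\C^A$ are nonzero.

Let $A''\subset A$ belong to $\cG$. Either $\pr_{A''}c_A$ spans $\ell_{A''}$,
or $A''$ lies in exactly one of the sets $A'$. By induction on $|A|$ the line
$\C\pr_{A''}c_A(\tau)$ tends to $\ell_{A''}$ as $\tau\to0$. Now take $A=D$.
\end{proof}

Thus $\cY$ is one of the wonderful models of De Concini and Procesi \cite{DP},
formed for an arrangement of coordinate subspaces. For $\ell\in\cY$ put
\[
 C_+(\ell)=\C1\oplus\bigoplus_{\beta\in\Phi_D^+}X_\beta(\ell_{A(\beta)})\subset Z.
\]
By \eqref{ker} every summand is a line.

\begin{proposition}\label{holo}
The map $\ell\mapsto C_+(\ell)$ is a bijection from $\cY$ to the set of
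admissible subspaces of $Z$ with the character of $\C\oplus\fn$.
\end{proposition}

\begin{proof}
Injectivity follows from \eqref{ker}.

\textbf{Step 1: $C_+(\ell)$ is admissible.}
Let $c\in\ell_{A(\beta)}$. For $j\in S$ the element
$E_j\bullet X_\beta(c)=\hat\phi_c(E_je_\beta)$ is zero or a multiple of
$X_{\beta+\alpha_j}(c)$, and $A(\beta+\alpha_j)=A(\beta)$. For $k\in I$ the
element $F_k\bullet X_\beta(c)=\hat\phi_c(F_ke_\beta)$ is a scalar or a
multiple of $X_\gamma(c)$, where $\gamma=\beta-\alpha_k\in\Phi^+$. One has
$X_\gamma(c)=X_\gamma(\pr_{A(\gamma)}c)$. This vanishes if $A(\gamma)$ is
empty. Otherwise it lies in $X_\gamma(\ell_{A(\gamma)})$ by \eqref{Y}.

\textbf{Step 2: Recovering the lines $\ell_A$.}
Let $C$ be admissible with the stated character, and let $A\in\cG$. Let $J$ be
the connected component of $A\cup S$ which contains $A$, and let $\theta_J$ be
its highest root. Then $A(\theta_J)=A$, and every $\beta\in\Phi_D^+$ with
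$A(\beta)\subset A$ is supported in $J$.

Choose $0\neq X\in C$ of weight $\theta_J$. For $k\in J$ put
$n_k=\langle\theta_J,\alpha_k^\vee\rangle$. The weight
\[
 \theta_J-(n_k+1)\alpha_k=s_k(\theta_J+\alpha_k)
\]
is neither a root nor zero. Therefore $F_k^{n_k+1}\bullet X=0$.

On the other hand, $e_{\theta_J}$ is the highest weight vector of a simple
module over the quantum group of the subdiagram $J$. Its annihilator in the
algebra $\Um_J$ generated by the $F_k$, $k\in J$, is generated by the
$F_k^{n_k+1}$. So there is a weight preserving $\Um_J$-linear map
\[
 \Psi:\Um_Je_{\theta_J}\to C,\qquad\Psi(e_{\theta_J})=X .
\]
By \eqref{down} its domain contains $e_\beta$ for all positive roots supported
in $J$, and $h_i$ for $i\in J$. Put $c_i=\vep(\Psi(h_i))$. If $i\in J\cap S$
then $\alpha_i$ is not a weight of $C$, so $\Psi(e_{\alpha_i})=0$ and $c_i=0$.
Thus $c\in\C^A$. For $\beta$ supported in $J$ and $y\in\Um_{-\beta}$ one has
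$\vep(y\bullet\Psi(e_\beta))=\phi_c(ye_\beta)$. By Lemma \ref{verma} this
means
\begin{equation}\label{inC}
 X_\beta(c)=\Psi(e_\beta)\in C .
\end{equation}
In particular $c\ne0$. Define $\ell_A=\C c$.

\textbf{Step 3: Compatibility.}
The weight spaces of $C$ are lines. So \eqref{ker} and \eqref{inC} give
$C_\beta=X_\beta(\ell_{A(\beta)})$ for all $\beta\in\Phi_D^+$. If
$A'=A(\beta)\subset A$, then \eqref{inC} shows
$X_\beta(\ell_A)\subset C_\beta=X_\beta(\ell_{A'})$. By \eqref{ker} this
implies $\pr_{A'}\ell_A\subset\ell_{A'}$. Hence $\ell\in\cY$ and
$C=C_+(\ell)$.
\end{proof}

Let $C_-(\ell)\subset Z^-$ be the image under $\sigma$ of the space
$C_+(\ell)$ formed for $q^{-1}$.

\begin{theorem}\label{main}
Let $\fg$ be any complex simple Lie algebra, let $S\subsetneq I$ be arbitrary,
and let $q\in\C^\times$ not be a root of unity.
\begin{enumerate}
\item The finite dimensional covariant FODC over $\B$ correspond bijectively
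to the finite dimensional $K$-stable left coideals of $\Ubar$ containing
$\ov1$.
\item Exactly $2|D|$ of them are irreducible. Their tangent spaces are
$\ov{E_i}K$ and $\ov{F_i}K$, $i\in D$. Both have as dimension the number of
roots in $\alpha_i+\sum_{j\in S}\mathbb Z\alpha_j$.
\item The covariant FODC of classical type are precisely the calculi
$\Gamma(\ell,\ell')$ given by
\[
 T^\vep=\ov{C_+(\ell)}+\ov{C_-(\ell')},\qquad(\ell,\ell')\in\cY\times\cY,
\]
and these are pairwise nonisomorphic.
\end{enumerate}
In particular there is exactly one calculus of classical type if $|D|=1$.
Otherwise these calculi form a family of dimension $2(|D|-1)$.
\end{theorem}

\begin{proof}
(1) Combine Theorem \ref{corresp} and Corollary \ref{locfin}.

(2) Let $c$ be the $i$-th unit vector. Then $X_{\alpha_i}(c)$ is a nonzero
multiple of $E_i$. The $e_\beta$ with
$\beta\in\alpha_i+\sum_{j\in S}\mathbb Z\alpha_j$ span a $K$-module. It is
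simple by \eqref{string}, since each such $\beta$ is joined to $\alpha_i$ by a
chain. So $\hat\phi_c$ maps it isomorphically onto $\ad(K)E_i$. The space
$\C\oplus\ad(K)E_i$ is admissible because $Z_0=\C$. Thus $\ov{E_i}K$ is a
minimal nonzero tangent space of the stated dimension. By symmetry so is
$\ov{F_i}K$.

Conversely, by Lemma \ref{order} a nonzero tangent space $T$ contains a
homogeneous element of order $(1,0)$ or $(0,1)$. By symmetry assume that it is
$\ov a$ with $a\in Z_1$. By Lemma \ref{verma} some monomial in the $F_k$ maps
$a$ to a nonzero scalar. Omitting the last operator applied, one obtains a
nonzero multiple of some $E_i\in Z$. Then $i\in D$, and $\ov{E_i}K\subset T$
by Proposition \ref{Z}(3), applied to $T^\vep\cap\Ubar_+$.

(3) By Propositions \ref{Z} and \ref{holo} the given spaces define distinct
calculi of classical type. Conversely let $T$ be of classical type. Then $T$
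has no weight of degree zero, so $T^\vep$ has no homogeneous element of order
$(1,1)$. By Lemma \ref{order} every nonzero homogeneous element of $T^\vep$
has order $(r,0)$ or $(0,s)$. Therefore
\[
 T^\vep=(T^\vep\cap\Ubar_+)+(T^\vep\cap\Ubar_-).
\]
The first summand is a $K$-stable left coideal with the character of
$\C\oplus\fn$. By Propositions \ref{Z} and \ref{holo} it equals
$\ov{C_+(\ell)}$ for a unique $\ell\in\cY$. The second summand is treated by
means of $\sigma$.
\end{proof}

For the full flag manifold of $\mathfrak{sl}_3$ one has $\cY=\mathbb P^1$. The
space $C_+(\ell)$ is then spanned by $1,E_1,E_2$ and an arbitrary nonzero
combination of $E_1E_2$ and $E_2E_1$. For the full flag manifold of
$\mathfrak{sl}_4$ the variety $\cY$ is the projective plane blown up in two
points.

In part (3) the character cannot be replaced by the dimension. For Grassmann
manifolds the difference consists of the few exceptional calculi found in
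\cite{HK01}. For full flag manifolds it appears in every rank at least two.
Indeed, replacing the line of weight $\theta$ in $C_+(\ell)$ by $\C E_i^2$
gives another admissible space of the same dimension.

\begin{cor}\label{matassa}
Let $|D|=1$. There is exactly one $\ad(K)$-stable subspace $\fn^q\subset\Up$
with the character of $\fn$ such that $\C\oplus\fn^q$ is a left coideal. Its
component of degree $n$ is contained in the $n$-th power of its component of
degree one.
\end{cor}

\begin{proof}
By Proposition \ref{Z} the spaces $\C\oplus\fn^q$ in question are those of
Proposition \ref{holo}, and $\cY$ is a point. The component of degree one is
$Z_1$, which generates $Z$.
\end{proof}

Conjecture 1.5 of \cite{Mat} asserts this for each step $S_k\subset S_{k+1}$
of a maximal chain of subdiagrams of the Dynkin diagram of a semisimple Lie
algebra. It follows by applying Corollary \ref{matassa} to the connected
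component of $S_{k+1}$ which contains the deleted node.

\section{Forms of degree two}\label{two}

Let $\Omega$ be a covariant differential calculus over $\B$, that is, a
differential graded $\A$-comodule algebra generated by $\Omega^0=\B$ and
$\dif\B$. Say that $\Omega^k$ is of classical type if $\Omega^k/\Omega^k\B^+$
has the character of $\Lambda^k(\fg/\fl)$. If $\Omega^1=\Gamma$, then
$\Omega^2$ is a quotient of
\[
 \Gamma^2=(\Gamma\ot_\B\Gamma)\Big/
 \Big\{\sum\dif a_i\ot\dif b_i\,\Big|\,\sum\dif a_i\,b_i=0\Big\}.
\]
For the maximal prolongation of $\Gamma$ one has $\Omega^2=\Gamma^2$.

Let $\Gamma=\Gamma(\ell,\ell')$. Write $C_+=C_+(\ell)$, $C_-=C_-(\ell')$ and
$C=C_++C_-$. Then $C$ is a left coideal of $U$, and $C'=C\cap\ker\vep$ maps
isomorphically onto $T$. The next lemma adapts the method of
\cite[Section 2.3.5]{HK06}, see also \cite{Ben}.

\begin{lemma}\label{deg2}
The dual of $\Gamma^2/\Gamma^2\B^+$ is isomorphic, as a $Q$-graded space, to
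the kernel of the multiplication map $C'\ot C'\to\Ubar/T^\vep$.
\end{lemma}

\begin{proof}
The coaction makes $\Gamma$ a $U$-module. For $X\in C$ write
$\chi_X=\chi_{\ov X}$. Covariance and the Leibniz rule give
\[
 \chi_X(u\lact(\omega b))=\chi_X(u_{(1)}\lact\omega)\,b(u_{(2)}),\qquad
 \chi_X(b\omega)=b(X_{(1)})\chi_{X_{(2)}}(\omega).
\]
Hence for $X,Y\in C'$ the formula
\[
 \chi_{X\ot Y}(\omega\ot\omega')=\chi_X(Y_{(1)}\lact\omega)\,
 \chi_{Y_{(2)}}(\omega')
\]
defines a functional on $\Gamma\ot_\B(\Gamma/\Gamma\B^+)$. For homogeneous $Y$
the coproduct $\Delta Y$ is of the form $K_\mu\ot Y$ plus terms whose second
factor has a height of smaller absolute value. By this triangularity
$X\ot Y\mapsto\chi_{X\ot Y}$ is injective on $C'\ot C'$.

By Proposition \ref{nilp} all composition factors of the left module
$\Gamma/\Gamma\B^+$ are trivial. So $\Gamma\ot_\B(\Gamma/\Gamma\B^+)$ has
dimension at most $(\dim T)^2$, and we have identified its dual with
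$C'\ot C'$. Finally, if $\sum\dif a_i\,b_i=0$, then
\begin{align*}
 \chi_{X\ot Y}\Big(\sum\dif a_i\ot\dif b_i\Big)
 &=\chi_X\Big(Y\lact\sum\dif a_i\,b_i\Big)-\sum a_i(XY)\vep(b_i)\\
 &=-\ov{XY}\Big(\sum a_i^+\vep(b_i)\Big).
\end{align*}
The claim follows because $T^\vep$ is the annihilator of the space \eqref{L}.
\end{proof}

Call $i\in I$ cominuscule if $\alpha_i$ has coefficient one in $\theta$. In
type $C_n$, $n\ge2$, which includes $B_2$, call the unique node $i$ with
$(\theta,\alpha_i)\ne0$ the \emph{projective} node. The corresponding flag
manifold is $\mathbb P^{2n-1}$.

\begin{theorem}\label{nogo}
If there is a covariant differential calculus over $\B$ with $\Omega^1$ and
$\Omega^2$ of classical type, then $D$ contains a cominuscule or a projective
node. For $|D|=1$ the converse holds. In particular no quantum flag manifold
of type $G_2$, $F_4$ or $E_8$ carries such a calculus.
\end{theorem}

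\begin{proof}
Suppose that the calculus exists and that $D$ contains no such node. Then
$\fg$ is not of type $A$. So there is a unique $a\in I$ with
$(\theta,\alpha_a)\ne0$, and the coefficient of $\alpha_a$ in a root $\gamma$
is $\langle\gamma,\theta^\vee\rangle$. The root $\theta'=\theta-\alpha_a$ has
full support and dominates all roots other than $\theta$. In type $C$ we have
$a\in S$. In the other types $\langle\theta,\alpha_a^\vee\rangle=1$.

By Theorem \ref{main}, $\Omega^1=\Gamma(\ell,\ell')$. Let $c$ span $\ell_D$.
The map
\[
 m:\fg_q\ot\fg_q\to Z,\qquad m(v\ot v')=\hat\phi_c(v)\hat\phi_c(v'),
\]
commutes with $K$ and $\Um$ by Lemmas \ref{verma} and \ref{coind}.

\textbf{Step 1: A submodule of $\ker m$.}
The weight $\theta+\theta'$ occurs in $\Lambda^2(\fg/\fl)$ but not in
$T^\vep$. By Lemma \ref{deg2} and Proposition \ref{Z}(2), some nonzero
combination $w$ of $e_\theta\ot e_{\theta'}$ and $e_{\theta'}\ot e_\theta$
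lies in $\ker m$. As $\Up$ is a domain, $\ker m$ contains neither
$e_\theta\ot e_\theta$ nor $e_{\theta'}\ot e_{\theta'}$.

If $a\in S$ this gives $E_aw=0$. If $\langle\theta,\alpha_a^\vee\rangle=1$,
then $F_aw\in\C e_{\theta'}\ot e_{\theta'}$, so $F_aw=0$. In this case
$(\theta+\theta',\alpha_a)=0$, and again $E_aw=0$. The other $E_k$ kill $w$
for reasons of weight. Hence $W=\Um w$ is a simple $U$-module contained in
$\ker m$.

\textbf{Step 2: Commutation relations.}
Let $\beta$ be a long root and let $\gamma$ be a root with
$\langle\gamma,\beta^\vee\rangle=1$. The only weight $\mu$ of $\fg_q$ with
$\langle\mu,\beta^\vee\rangle\ge2$ is $\beta$. So the weight space
$\beta+\gamma$ of $\fg_q\ot\fg_q$ has the basis $e_\beta\ot e_\gamma$,
$e_\gamma\ot e_\beta$.

This weight occurs in $W$. Indeed, by Weyl group invariance we may assume
$\beta=\theta$. By \eqref{down} a monomial in the $F_k$, $k\neq a$, maps
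$e_{\theta'}$ to a nonzero multiple of $e_\gamma$. These $F_k$ kill
$e_\theta$, so the monomial does not kill $w$.

Assume in addition $\gamma<\beta$, and put
$\tau=q^{(\beta,\gamma)}=q^{(\theta,\theta)/2}$. By \eqref{R},
\begin{equation}\label{R2}
 R(e_\beta\ot e_\gamma)=\tau^{-1}e_\gamma\ot e_\beta,\qquad
 R(e_\gamma\ot e_\beta)\in\tau^{-1}e_\beta\ot e_\gamma+\C e_\gamma\ot e_\beta .
\end{equation}
So $R$ has determinant $-\tau^{-2}$ on this weight space. For
$(\beta,\gamma)=(\theta,\theta')$ the vector $w$ spans the kernel of $E_a$ in
the weight space and is thus an eigenvector. An independent eigenvector is
$F_a(e_\theta\ot e_\theta)$, with eigenvalue $\tau^{-2}$. Hence $Rw=-w$, and
$R=-1$ on $W$.

For general $\beta>\gamma$ as above, \eqref{R2} now shows that $W$ contains
$e_\beta\ot e_\gamma-\tau e_\gamma\ot e_\beta$. If both roots are positive we
conclude that
\begin{equation}\label{qcomm}
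 X_\beta(c)X_\gamma(c)=q^{(\beta,\gamma)}X_\gamma(c)X_\beta(c).
\end{equation}

\textbf{Step 3: A contradiction.}
Put $\delta(\mu)=\sum_{c_i\ne0}\mu_i$. As $D$ contains no cominuscule node,
$\delta(\theta)\ge2$. Let $\beta$ be a long positive root of minimal height
with $\delta(\beta)=\delta(\theta)$, and choose $i$ with
$(\beta,\alpha_i)>0$. Then $\beta\ne\alpha_i$, and $s_i\beta$ is a long
positive root of smaller height. Hence $c_i\ne0$, so that $X_{\alpha_i}(c)$ is
a nonzero multiple of $E_i$. With $X=X_\beta(c)$, equation \eqref{qcomm}
becomes
\[
 XE_i=q^{(\beta,\alpha_i)}E_iX .
\]
Since $\delta(\beta-\alpha_i)\ge1$, one has $r_i'(X)\neq0$ by \eqref{string}
and \eqref{ker}. Let $n\ge1$ be maximal with $(r_i')^n(X)\ne0$. Applying
$(r_i')^{n+1}$ to the last equation and using \eqref{der} one finds
\[
 \sum_{k=0}^nq_i^{-2k}=\sum_{k=0}^nq_i^{2k}.
\]
This is impossible, as $q$ is not a root of unity.

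\textbf{Step 4: The converse for $|D|=1$.}
Let $\Gamma$ be the calculus of classical type. By Lemma \ref{deg2} it
suffices to show that $\ov{CC}$ has the character of
$\mathrm{Sym}^{\le2}(\fg/\fl)$. By \eqref{ZZ} and the symmetry $\sigma$ this
follows from two claims:
\begin{itemize}
\item[(a)] $C_+C_+$ has the character of $\mathrm{Sym}^{\le2}\fn$;
\item[(b)] $\ov{C_+C_-}\subset\ov{C_-C_+}$.
\end{itemize}
Note that $Z_1Z_1=Z_2$, and that $\F_{1,1}\subset\ov{C_-C_+}$ by \eqref{Frs}.
In the cominuscule case $C_+=Z_{\le1}$, and both claims follow. This case is
of course contained in \cite{HK06}.

Let $D=\{a\}$ be the projective node. Then $\fn=\fn_1\oplus\fn_2$, where
$\fn_1$ is the vector representation of $\mathfrak{sp}_{2n-2}$ and $\fn_2$ is
a line. So $C_+=Z_{\le1}\oplus\C z$ with $z$ of weight $\theta$. The
$K$-module $Z_3$ has the character of
$\mathrm{Sym}^3\fn_1\oplus(\fn_1\ot\fn_2)$, a sum of two nonisomorphic simple
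modules. Hence $zZ_1=Z_1z$ and
\[
 C_+C_+=Z_{\le2}\oplus zZ_1\oplus\C z^2,
\]
which proves (a).

The element $z$ commutes with $E_j,F_j$ for $j\in S$. By \eqref{xF} the
commutator $[z,F_a]$ is a combination of words with one letter $E_a$ and no
letter $F_a$. Thus $\ov{zY}\in\C\ov{Yz}+\F_{1,1}$ for homogeneous $Y\in C_-$.
Symmetrically, if $z^-\in C_-$ has weight $-\theta$, then
$\ov{Xz^-}\in\C\ov{z^-X}+\F_{1,1}$ for homogeneous $X\in C_+$. The remaining
products lie in $\F_{1,1}$. This proves (b).
\end{proof}

For $|D|>1$ Theorem \ref{nogo} gives only a necessary condition. We do not
determine here which points of $\cY\times\cY$ lead to two-forms of classical
type in the remaining cases.

\end{document}
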